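\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\epsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}

\title{Testing Concise Representations without a Literal Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bshouty's theorem on testing subclasses of $k$-Junta, in both the uniform and the distribution-free model. Earlier proofs first test that certain restrictions of the target are close to literals, and then recover the values of the hidden variables by a procedure that is repeated to make errors rare. We replace both stages by one comparison per variable, analyzed with Parseval's identity. The bounds also lose some logarithmic factors. For example, $k$-Junta has a distribution-free tester with $O(k\log k+k/\e)$ queries. The same tester handles $s$-Term DNF and other classes that are close to juntas.
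\end{abstract}

\section{Introduction}

The testing of Boolean functions goes back to Blum, Luby and Rubinfeld~\cite{BLR} and Rubinfeld and Sudan~\cite{RS}. A tester queries a function $f:\bits^n\to\bits$ and decides whether $f$ belongs to a class $C$ or is $\e$-far from all its members. Distance is measured under the uniform distribution or, in the \emph{distribution-free} model~\cite{GGR}, under an unknown distribution that the tester can sample.

A \emph{$k$-junta} is a function that depends on at most $k$ variables. The class $k$-Junta of all such functions can be tested with a number of queries independent of $n$, under the uniform distribution~\cite{FKRSS,Blais} and under any distribution~\cite{LCSSX,B19}. Diakonikolas et al.~\cite{DLM} combined junta testing with learning to test classes with concise representations, and Chakraborty et al.~\cite{CGM} improved their bounds. Bshouty~\cite{B20} then proved a general theorem on subclasses of $k$-Junta, in both models, which is almost optimal for many classes.

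\subsection{Results}

Let $C\subseteq k$-Junta be closed under variable and zero projections. Let $N$ be the maximum, over $q\le k$, of the number of functions in $C$ whose relevant variables are exactly $x_1,\dots,x_q$. We prove the first two rows of the following table, which are Bshouty's general theorem \cite[Theorem~26]{B20}, with the same running time. We also prove its variants in which a learner or a tester on few variables is given \cite[Theorems~27--30]{B20}. Sections~\ref{sec:prep} and~\ref{sec:test} contain the whole argument.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Class & Model & Queries in \cite{B20} & Queries here\\
\hline
$C$ & uniform & $\tilde O((k+\log N)/\e)$ & $O(k\log k+(k+\log N)/\e)$\\
$C$ & dist.-free & $\tilde O((k/\e)\log 2N)$ & $O(k\log k+(k/\e)\log 2N)$\\
$k$-Junta, $k$-Linear, $k$-Term & dist.-free & $\tilde O(k/\e)$ & $O(k\log k+k/\e)$\\
$s$-Term DNF, size-$s$ Formula & uniform & $\tilde O(s/\e)$ & $\tilde O(s/\e)$\\
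\hline
\end{tabular}
\end{center}

Sections~\ref{sec:res} and~\ref{sec:near} derive the other rows and further applications. Some polynomial-time testers in~\cite{B20} also need a learning algorithm designed for the class (monotone and unate DNF, sparse polynomials, low Fourier degree). We do not reprove those applications.

\subsection{Notation}

Throughout, $k\ge1$ and $0<\e\le1$, and $\tilde O$ hides polylogarithmic factors. For $X\subseteq[n]=\{1,\dots,n\}$, we write $\overline X$ for its complement and $x_X$ for the restriction of $x$ to $X$. The symbol $\circ$ joins strings on disjoint sets of coordinates. For a tuple $\tau$ of indices, $x_\tau=(x_{\tau_1},\dots,x_{\tau_q})$.

A class $C$ is \emph{closed under variable projections} if $f\in C$ implies $f(x_{\pi(1)},\dots,x_{\pi(n)})\in C$ for every map $\pi:[n]\to[n]$. It is \emph{closed under zero (one) projections} if setting a variable to $0$ (to $1$) keeps a function in $C$.

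Let $C[q]$ consist of the members of $C$ that depend only on $x_1,\dots,x_q$, viewed as functions on $\bits^q$. Let $C_q\subseteq C[q]$ consist of those that depend on all $q$ variables. Thus $N=\max_{q\le k}|C_q|$, and $C_q$ is the class called $C(\Gamma)$ in~\cite{B20}, with $q=|\Gamma|$.

\subsection{The Model}

A tester may evaluate $f$ at any point (a \emph{membership query}) and may draw samples from a distribution $\D$. Both count as queries. The distribution is uniform in the uniform model, and arbitrary and unknown in the distribution-free model. The function $f$ is \emph{$\e$-far} from $C$ if $\Pr_{x\sim\D}[f(x)\ne g(x)]\ge\e$ for all $g\in C$. An \emph{$\e$-tester} accepts each $f\in C$, and rejects each $f$ that is $\e$-far from $C$, with probability at least $2/3$. All our testers are adaptive and two-sided. In statements about time we assume, as is implicit in~\cite{B20}, that the members of $C_q$ can be listed and evaluated in time $\poly(N,n)$.

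\section{Overview of the Tester}

\subsection{The Idea}

Consider first testing whether $f$ is one of the functions $x_1,\dots,x_n$. Draw $x\sim\D$. If $f$ is such a function, its index lies in $A=\{j:x_j=f(x)\}$. So choose two random strings $y,y'$ that are opposite on $A$ and independent elsewhere, and check that $f(y)\ne f(y')$.

We show that \emph{every} $f$ has a random index $\tau$, independent of $x$, such that the check fails with probability at least $\frac12\Pr[x_\tau\ne f(x)]$. Hence the test rejects with probability at least half the distance from $f$ to $\{x_1,\dots,x_n\}$ under $\D$. We never need to show that $f$ is close to a literal under the uniform distribution, or to single out one index.

The general tester splits the variables into random blocks and finds at most $k$ blocks that matter. From each of them it builds a function that equals the relevant variable of the block when $f\in C$. It then applies the check above once to each of these functions.

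\subsection{Comparison with Earlier Work}

The framework comes from earlier work. Random blocks, and binary search over them, are from junta testing~\cite{FKRSS,Blais,LCSSX}. Splitting a block according to the bits of a sample is from~\cite{DLM}. The witnesses and the function $F$ below are from~\cite{B19,B20}, and our procedure \textbf{Add} is a recursive form of the search for witnesses in~\cite{B20}. Stopping at a random time is a standard device in online learning~\cite{HW}. Choosing an index from a set drawn according to squared Fourier coefficients is H\aa stad's way of decoding the long code~\cite{Has}.

The new part is the procedure \textbf{Check} and its analysis, Lemmas~\ref{lem:fourier} and~\ref{lem:check}. The proof in~\cite{B20} runs Blais's junta tester on each block and then an amplified procedure for recovering bits. Goldreich's exposition~\cite{Gol} also uses a literal test followed by self-correction. So does the simplified tester of Bshouty and Haddad~\cite{BH}, which is for the uniform model and has a better dependence on small $\e$ than ours. Our proof needs no literal test, no self-correction and no amplification of the recovered bits. Moreover, its soundness uses nothing about the blocks except that they are disjoint and nonempty.

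\section{Preparing the Target}\label{sec:prep}

Set
\[
r=10k^2,\qquad t=\lceil 8/\e\rceil,\qquad L=20kt.
\]
Fix a \emph{background} string $w\in\bits^n$. Until Section~\ref{sec:near} we take $w=0^n$, but the lemmas of this section hold for every $w$.

\subsection{Finding Relevant Blocks}

Given a partition of $[n]$ into \emph{blocks} $X_1,\dots,X_r$ and a set $J\subseteq[r]$, let $x|_J$ be the string that equals $x$ on the blocks $X_i$, $i\in J$, and equals $w$ elsewhere. The procedure below maintains a growing set $I\subseteq[r]$. A string $x$ is \emph{bad} if $f(x)\ne f(x|_I)$ for the current $I$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{FindBlocks}
\begin{enumerate}\itemsep0pt
\item Put each $j\in[n]$ in an independent, uniformly random block. Set $I=\emptyset$.
\item Choose $T\in\{0,\dots,L-1\}$ uniformly. Repeat $T$ times: draw $x\sim\D$, and if $x$ is bad, call \textbf{Add}$(x)$.
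\end{enumerate}
\textbf{Add}$(x)$
\begin{enumerate}\itemsep0pt
\item By binary search, find $\ell\in[r]$ such that $a=x|_{I\cup[\ell]}$ and $b=x|_{I\cup[\ell-1]}$ satisfy $f(a)\ne f(b)$.
\item Insert $\ell$ into $I$. If $|I|>k$, reject.
\item While $a$ or $b$ is bad, call \textbf{Add} on a bad one of the two.
\item Store the \emph{witness} $v^{(\ell)}=b|_I$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:find}
\textbf{FindBlocks} makes $O(k\log k+k/\e)$ queries.
\begin{enumerate}
\item If it does not reject, then for each $i\in I$ we have $v^{(i)}=v^{(i)}|_I$, and some change of $v^{(i)}$ inside $X_i$ changes the value of $f$.
\item If $f$ is a $k$-junta, it never rejects. Moreover, for every fixed partition, a fresh $x\sim\D$ is bad at the end with probability at most $k/L$, over the run and $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Add} is called only on a bad $x$, so $f$ differs at the two ends of the sequence $x|_{I\cup[\ell]}$, $\ell=0,\dots,r$. The binary search therefore succeeds with $O(\log r)$ queries, and $\ell\notin I$ because $a\ne b$. Hence there are at most $k+1$ calls. Each evaluation of the while condition either starts a call or ends one. As $T<L=O(k/\e)$, the query bound follows.

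When the while loop ends, $f(a|_I)=f(a)\ne f(b)=f(b|_I)$, and $a|_I$ and $b|_I$ differ only in $X_\ell$. Since $I$ only grows, this gives item~1.

Every block inserted into $I$ contains a relevant variable, so a $k$-junta is never rejected. For such an $f$, imagine running the loop for $L$ samples. Each bad sample enlarges $I$, so at most $k$ of them are bad. Thus sample number $T+1$ is bad with probability at most $k/L$. This sample plays the role of the fresh $x$.
\end{proof}

Renumber the blocks so that $I=[q]$. For $i\le q$, $y\in\bits^{X_i}$, $x\in\bits^n$ and $z\in\bits^q$, define
\begin{align*}
d_i(y)&=f\big(y\circ v^{(i)}_{\overline{X_i}}\big)\oplus f\big(0_{X_i}\circ v^{(i)}_{\overline{X_i}}\big),\\
z(x)&=\big(d_1(x_{X_1}),\dots,d_q(x_{X_q})\big),\\
F(z)&=f(\text{the string equal to $z_i$ throughout $X_i$ for $i\le q$, and to $w$ elsewhere}).
\end{align*}
A value of $d_i$ costs two queries, and a value of $F$ costs one. We say that the partition \emph{separates} $K\subseteq[n]$ if no block contains two elements of $K$.

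\begin{lemma}\label{lem:junta}
Suppose that $f$ depends only on the coordinates in $K$, where $|K|\le k$, and that the partition separates $K$. Then each $X_i$, $i\le q$, contains exactly one element $\sigma_i$ of $K$, and
\[
d_i(y)=y_{\sigma_i},\qquad z(x)=x_\sigma,\qquad F(x_\sigma)=f(x|_I).
\]
Moreover, $F$ depends on all its $q$ variables.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:find}, $d_i$ is not constant, so $X_i$ contains an element $\sigma_i$ of $K$. It contains no other, so $d_i$ depends only on $y_{\sigma_i}$. Since $d_i(0)=0$, we get $d_i(y)=y_{\sigma_i}$. The string queried for $F(x_\sigma)$ agrees with $x|_I$ on $K$, so $F(x_\sigma)=f(x|_I)$. Applying this identity to $v^{(i)}$ and to its changed version from Lemma~\ref{lem:find} shows that $F$ depends on $z_i$.
\end{proof}

\subsection{Checking the Values of the Relevant Variables}

For $A\subseteq X$, an \emph{$A$-pair} is a uniformly random pair $y,y'\in\bits^X$ subject to $y_j\ne y'_j$ for all $j\in A$.

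\begin{lemma}\label{lem:fourier}
Let $X$ be a nonempty set of indices and $d:\bits^X\to\bits$ any function. There is a random index $\tau\in X$ such that, for every $A\subseteq X$, an $A$-pair satisfies
\[
\Pr[d(y)\ne d(y')]\le\frac{1+\Pr[\tau\in A]}2 .
\]
\end{lemma}

\begin{proof}
Write $(-1)^{d}=\sum_{S\subseteq X}c_S\chi_S$, where $\chi_S(y)=(-1)^{\sum_{j\in S}y_j}$. By Parseval's identity, $\sum_Sc_S^2=1$. Draw $S$ with probability $c_S^2$ and let $\tau=\min S$, or $\tau=\min X$ if $S$ is empty.

For $j\notin A$, each of $y_j$ and $y_j'$ is uniform and independent of all the other bits. So $\E[\chi_S(y)\chi_{S'}(y')]=0$ unless $S,S'\subseteq A$. For such sets $\chi_{S'}(y')=(-1)^{|S'|}\chi_{S'}(y)$, so the expectation is $(-1)^{|S|}$ if $S=S'$ and $0$ otherwise. Therefore
\[
2\Pr[d(y)\ne d(y')]-1=-\E\big[(-1)^{d(y)+d(y')}\big]
=\sum_{S\subseteq A}(-1)^{|S|+1}c_S^2
\le\sum_{\emptyset\ne S\subseteq A}c_S^2\le\Pr[\tau\in A].\qedhere
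\]
\end{proof}

The following procedure makes $O(k)$ queries.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Check}$(x)$
\begin{enumerate}\itemsep0pt
\item Compute $z=z(x)$. If $f(x)\ne F(z)$, reject.
\item For each $i\le q$, let $A_i=\{j\in X_i:x_j=z_i\}$ and draw an independent $A_i$-pair $y,y'\in\bits^{X_i}$. If $d_i(y)=d_i(y')$, reject.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:check}
Fix any $f$ and any outcome of \textbf{FindBlocks} other than rejection. There is a random tuple $\tau\in X_1\times\dots\times X_q$ such that, for every $x$,
\[
\Pr[\textbf{Check}(x)\text{ rejects}]\ \ge\ \tfrac12\Pr_\tau\big[x_\tau\ne z(x)\ \text{ or }\ f(x)\ne F(z(x))\big].
\]
\end{lemma}

\begin{proof}
Choose $\tau_1,\dots,\tau_q$ independently, by applying Lemma~\ref{lem:fourier} to $d_1,\dots,d_q$. If $f(x)\ne F(z(x))$, then \textbf{Check} always rejects. Otherwise let $p_i=\Pr[\tau_i\in A_i]$, so that $\prod_ip_i=\Pr[x_\tau=z(x)]$. Then \textbf{Check} passes with probability at most
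\[
\prod_{i\le q}\frac{1+p_i}2\le\frac{1+\prod_{i\le q}p_i}2 .
\]
The last inequality follows by induction from $\frac{1+\alpha}2\cdot\frac{1+\beta}2\le\frac{1+\alpha\beta}2$ for $\alpha,\beta\in[0,1]$, which is equivalent to $(1-\alpha)(1-\beta)\ge0$.
\end{proof}

\section{Testing Subclasses of $k$-Junta}\label{sec:test}

\subsection{Reduction to $k$ Variables}

An \emph{inner tester} $\A$ is given a function $F$ on $q\le k$ variables. It makes at most $M$ membership queries and draws at most $Q$ labeled examples. With probability at least $9/10$, it accepts if $F\in C_q$ and rejects if $F$ is $(\e/2)$-far from $C[q]$. In the uniform model its examples are uniform. In the distribution-free model it must work for every distribution on $\bits^q$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Tester} (rejects as soon as one of its steps rejects)
\begin{enumerate}\itemsep0pt
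\item Run \textbf{FindBlocks}.
\item Run $\A$ on $F$. Each example is a uniform point of $\bits^q$ in the uniform model, and is $z(x)$ for a fresh $x\sim\D$ in the distribution-free model. Its label is the value of $F$ at that point.
\item Run \textbf{Check} on $t$ fresh samples from $\D$. If all pass, accept.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:red}
Let $C\subseteq k$-Junta be closed under variable and zero projections, and let $\A$ be an inner tester. Then \textbf{Tester} is an $\e$-tester for $C$. It makes $O(k\log k+k/\e+M+Q)$ queries in the uniform model and $O(k\log k+k/\e+M+kQ)$ queries in the distribution-free model. Its running time is polynomial in $n$, $1/\e$ and the running time of $\A$.
\end{theorem}

\begin{proof}
We may assume $k\le n$. The bounds on queries and time follow from Lemma~\ref{lem:find} and the costs of $z$, $F$ and \textbf{Check}.

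\emph{Completeness.} Let $f\in C$. The partition fails to separate the relevant variables of $f$ with probability at most $\binom k2/r\le1/20$. Fix a partition that separates them. Step~1 does not reject, and Lemma~\ref{lem:junta} applies. Thus $F$ arises from $f$ by setting variables to zero and renaming the others, and it depends on all its variables. So $F\in C_q$, and Step~2 rejects with probability at most $1/10$.

If $x$ is not bad, then $f(x)=f(x|_I)=F(z(x))$. Also $\sigma_i\in A_i$, so $d_i(y)\ne d_i(y')$ for every $A_i$-pair. Hence \textbf{Check} rejects only bad strings. By Lemma~\ref{lem:find}, Step~3 rejects with probability at most $tk/L=1/20$. The total error is at most $1/5$.

\emph{Soundness.} Let $f$ be $\e$-far from $C$, and fix any outcome of Step~1 other than rejection. Let $\D'$ be the distribution of the examples in Step~2. If $F$ is $(\e/2)$-far from $C[q]$ under $\D'$, then Step~2 rejects with probability at least $9/10$. So suppose that some $g\in C[q]$ has $\Pr_{z\sim\D'}[F(z)\ne g(z)]<\e/2$.

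Take $\tau$ from Lemma~\ref{lem:check} and an independent $x\sim\D$. Let $G$ be the event that $x_\tau=z(x)$ and $f(x)=F(z(x))$. The indices $\tau_i$ are distinct, so for each value of $\tau$ the function $x\mapsto g(x_\tau)$ is in $C$. Hence
\[
\e\le\Pr[f(x)\ne g(x_\tau)]\le\Pr[\text{not }G]+\Pr[G\text{ and }F(x_\tau)\ne g(x_\tau)].
\]
The last term is less than $\e/2$. Indeed, in the uniform model $x_\tau$ has distribution $\D'$. In the distribution-free model $z(x)$ has distribution $\D'$, and $x_\tau=z(x)$ on $G$. So $\Pr[\text{not }G]\ge\e/2$. By Lemma~\ref{lem:check}, each call of \textbf{Check} rejects with probability at least $\e/4$, and all $t$ calls pass with probability at most $(1-\e/4)^t\le e^{-2}<1/3$.
\end{proof}

The proof uses closure under variable projections only for permutations.

\subsection{The Main Theorem}

For a nonempty $H\subseteq C[q]$, the \emph{consistency test with $H$} draws $Q=\lceil(2/\e)\ln(10|H|)\rceil$ examples, and accepts if some member of $H$ agrees with $F$ on all of them. For empty $H$ it rejects. This test always accepts $F\in H$. By the union bound (Occam's razor~\cite{BEHW}), it accepts an $F$ that is $(\e/2)$-far from $C[q]$ with probability at most $|H|(1-\e/2)^Q\le1/10$.

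\begin{theorem}\label{thm:main}
Let $C\subseteq k$-Junta be nonempty and closed under variable and zero projections. Then $C$ has $\e$-testers that run in time $\poly(N,n,1/\e)$ and make
\begin{enumerate}
\item $O\big(k\log k+(k+\log N)/\e\big)$ queries in the uniform model;
\item $O\big(k\log k+(k/\e)\log 2N\big)$ queries in the distribution-free model.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:red} with $\A$ the consistency test with $C_q$.
\end{proof}

The variants in \cite[Theorems~27--30]{B20} are other choices of $\A$.
\begin{itemize}
\item If consistency with $C_q$ can be decided in polynomial time, then the testers of Theorem~\ref{thm:main} run in polynomial time.
\item Any $(\e/2)$-tester for $C_q$, repeated a constant number of times, is an inner tester.
\item A proper learner for $C_q$ that is exact or has accuracy $\e/12$, and fails with probability at most $1/24$, gives an inner tester as in~\cite{GGR}. Run it within its budget, and reject unless it outputs some $g\in C_q$. Then accept if $g$ and $F$ disagree on at most an $\e/4$ fraction of $O(1/\e)$ further examples. Chernoff's bound gives the required error.
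\end{itemize}

\section{Results for Subclasses of $k$-Junta}\label{sec:res}

\begin{corollary}
The classes $k$-Junta, $k$-Linear (parities of at most $k$ variables) and $k$-Term (conjunctions of at most $k$ literals, and the constants) have polynomial-time distribution-free $\e$-testers with $O(k\log k+k/\e)$ queries.
\end{corollary}

\begin{proof}
For $k$-Junta, $C[q]$ contains every function, so $\A$ may always accept. For $k$-Linear, $N=1$.

For $k$-Term we let $\A$ use the witnesses, as in~\cite{B20}. This does not affect soundness, which was proved for each fixed outcome of Step~1. If $q=0$, then $\A$ accepts. Otherwise note that $v^{(i)}$ is zero on $X_i$. So if $f$ is a term and Lemma~\ref{lem:junta} applies, then $z_i$ appears unnegated in $F$ exactly when $f(v^{(i)})=0$. This leaves one candidate in $C_q$, and $\A$ is the consistency test with that candidate.
\end{proof}

For $k$-Junta this improves the $O((k/\e)\log(k/\e))$ bound of~\cite{B19} and equals Blais's bound for the uniform distribution~\cite{Blais}. For constant $\e$ it matches Sa\u{g}lam's $\Omega(k\log k)$ lower bound~\cite{Sag}. For one-sided distribution-free testing, Zhang~\cite{Zhang} obtains $O(k^2\log k+k/\e)$ queries.

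\begin{corollary}
Decision trees and branching programs of size at most $s$ have $\e$-testers with $\tilde O(s/\e)$ queries in the uniform model and $\tilde O(s^2/\e)$ queries in the distribution-free model.
\end{corollary}

\begin{proof}
Here $k=s$. Each node is described by its label and its two children, so $\log N=O(s\log 2s)$. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Testing Classes that are Close to $k$-Junta}\label{sec:near}

In this section the distribution is uniform. We use the same tester with a uniformly random background $w$.

\subsection{A General Reduction}

Given $K\subseteq[n]$, the \emph{box} of $u,w\in\bits^n$ is the set of all $x$ with $x_j\in\{u_j,w_j\}$ for every $j\in K$. Call $f$ a \emph{$(k,\delta)$-near-junta} if there are a set $K$ of size at most $k$, and a function $f'$ that depends only on $K$, with the following property: for independent uniform $u$ and $w$, with probability at least $1-\delta$, the functions $f$ and $f'$ agree on the whole box. This is a variant of the random-restriction conditions in \cite[Section~8]{B20}, where the idea of comparing the runs on $f$ and $f'$ also appears.

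\begin{theorem}\label{thm:near}
Let $C$ be closed under variable, zero and one projections, and let all its members be $(k,\delta)$-near-juntas with $\delta=\e/(4000k^2)$. Let $\A$ be an inner tester that accepts every member of $C[q]$ with probability at least $9/10$. Then \textbf{Tester} with a uniform $w$ is an $\e$-tester for $C$ with $O(k\log k+k/\e+M+Q)$ queries.
\end{theorem}

\begin{proof}
The query bound and the soundness proof of Theorem~\ref{thm:red} hold for every $w$ and do not use $C\subseteq k$-Junta. So let $f\in C$, with $K$ and $f'$ as above. We may assume that $K$ is nonempty. The function $F$ arises from $f$ by substituting variables and constants. Thus $F\in C[q]$, and Step~2 rejects with probability at most $1/10$.

Steps~1 and~3 do not depend on Step~2. Run them on $f'$ and on $f$ with the same random choices. The partition fails to separate $K$ with probability at most $1/20$. Fix one that separates $K$. As in Theorem~\ref{thm:red}, the run on $f'$ rejects with probability at most $1/20$. The run on $f$ is identical unless the run on $f'$ queries a string where $f$ and $f'$ differ.

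Every query of the run on $f'$ lies in the box of $w$ and one of the at most $L+t$ samples $u$, apart from at most one coordinate of $K$. Indeed, the queries of Step~1 and the witnesses have the form $u|_J$. A query for $d_i$ changes a witness in one block only. In \textbf{Check}$(u)$, the remaining queries are $u$ and the query for $F(z(u))$, which agrees with $u|_I$ on $K$.

So every query lies in the box of $u^j$ and $w$ for some sample $u$ and some $j\in K$, where $u^j$ is $u$ with its $j$th bit set to $1-w_j$. The pair $(u^j,w)$ is a uniform pair conditioned on an event of probability $1/2$. Hence $f$ and $f'$ differ somewhere on its box with probability at most $2\delta$. Since $L+t\le189k/\e$, the two runs differ with probability at most $2\delta k(L+t)<1/10$. The total error is at most $3/10$.
\end{proof}

\subsection{Testing DNF, Formulas, Circuits and Sparse Polynomials}

The size of a formula or circuit is its number of gates. AND and OR gates have unbounded fan-in, and constants are allowed as inputs.

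\begin{corollary}
The classes $s$-Term DNF, $s$-Term Monotone DNF, $s$-Sparse Polynomial over $\mathbb F_2$ and size-$s$ Formula have $\e$-testers with $\tilde O(s/\e)$ queries. The class size-$s$ Circuit has one with $\tilde O(s^2/\e)$ queries.
\end{corollary}

\begin{proof}
Let $m=\lceil c\log(2s/\e)\rceil$ for a large constant $c$, and let $k=sm$. Regard terms and monomials as AND gates. Call a gate \emph{wide} if it reads at least $m$ distinct variables directly, negated or not. Obtain $f'$ from $f$ by replacing each wide AND gate by $0$ and each wide OR gate by $1$. Let $K$ contain $m$ variables of each wide gate and all variables read directly by the other gates.

Except with probability $(3/4)^m$, one of the $m$ chosen inputs of a wide gate forces its constant value under both $u$ and $w$, and hence on the whole box. So $f$ is a $(k,s(3/4)^m)$-near-junta, and $s(3/4)^m\le\e/(4000k^2)$ for large $c$.

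Let $\A$ be the consistency test with the set $H$ of members of $C[q]$ that have a representation without wide gates. Listing the inputs of each gate gives $\log|H|=O(sm\log k)$, with an additional $s^2$ for the wires of a circuit. Every $F\in C[q]$ differs from some $F'\in H$ on at most an $s2^{-m}$ fraction of the points. So $\A$ rejects $F$ with probability at most $Qs2^{-m}$, which is at most $1/10$ for large $c$. Apply Theorem~\ref{thm:near}.
\end{proof}

\subsection{Testing Decision Lists}

A \emph{$\rho$-decision list} is a list of terms of size at most $\rho$, each with an output bit. It returns the bit of the first satisfied term, or a default bit if there is none. A $\rho$-DNF is a special case. The induction below adapts the one in \cite[Section~8]{B20}.

\begin{lemma}\label{lem:dl}
Fix $\rho\ge0$. For every list of terms of size at most $\rho$ and every $\delta\in(0,1)$, there is a set $K$ of size $O(\log^\rho(2/\delta))$ with the following property. With probability at least $1-\delta$ over $u$ and $w$, for every $x$ in the box, the first term that $x$ satisfies, if any, has all its variables in $K$.
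\end{lemma}

\begin{proof}
For $\rho=0$ take $K=\emptyset$. For $\rho\ge1$, scan the list and select each term that shares no variable with those already selected. Stop when the list ends or $p=\lceil4^\rho\ln(2/\delta)\rceil$ terms are selected. Let $S$ be the set of their variables.

Every nonempty scanned term contains one of the at most $2\rho p$ literals over $S$. For each such literal, take the sublist of scanned terms that contain it, delete the literal from them, and apply induction with error $\delta/(4\rho p)$. Let $K$ be the union of $S$ and the resulting sets. It has the stated size.

If $p$ terms were selected, then except with probability $(1-4^{-\rho})^p\le\delta/2$ one of them holds at both $u$ and $w$, and hence on the box. So we may assume that the first satisfied term was scanned. If it is nonempty, it is also the first satisfied term of one of the sublists. Induction then places its variables in $K$, with total error at most $\delta/2$.
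\end{proof}

\begin{corollary}
For constant $\rho$, the classes $\rho$-Decision List and $\rho$-DNF have polynomial-time $\e$-testers with $\tilde O(1/\e)$ queries.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:dl} with $\delta=\e^2/c$ for a large constant $c$, and obtain $f'$ by deleting the terms that have a variable outside $K$. Then $k=O(\log^\rho(2/\e))$ and $\delta\le\e/(4000k^2)$. No term needs to appear twice, so $\log|C[q]|=\poly(k)$. Apply Theorem~\ref{thm:near} with the consistency test with $C[q]$. For constant $\rho$, a consistent $\rho$-decision list or $\rho$-DNF can be found in polynomial time whenever one exists~\cite{Riv,Val}.
\end{proof}

\end{document}
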